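\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ei}{\operatorname{Ei}}

\begin{document}

\title{Exact aging exponents for pinned elastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the aging exponents of a pinned elastic manifold to its steady state exponents. A sum rule at the initial time, combined with the monotonicity of the dynamics, yields rigorous bounds on two-time functions in any dimension and at any disorder strength. Inserted in the scaling forms which define the exponents, they give $\theta_R=1-2/z$ for the response at depinning. This relation was known to two loops and was believed to fail beyond. For the correlation exponent, so far known only numerically, we obtain $\theta_C=1-(d+2\zeta)/z$ for forward moving interfaces with a microscopic initial roughness, and the corresponding upper bound for an exactly flat start. In the random Sine-Gordon model we find $\lambda=d$ at all temperatures.
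\end{abstract}
\maketitle

An elastic manifold released in a random medium forgets its preparation only below a length which grows as $t^{1/z}$. Magnetic domain walls \cite{lemerle} or contact lines \cite{moulinet} can therefore remain away from a steady state for very long times. Their two-time functions then decay with aging exponents. At an ordinary critical point with relaxational dynamics, such an exponent is independent of the equilibrium ones \cite{jss}. We show here, in two standard cases, that pinned systems behave differently.

The first case is the depinning transition. Schehr and Le Doussal \cite{sl05} introduced a response exponent $\theta_R$ and a correlation exponent $\theta_C$ for an interface started flat. Their one loop functional renormalization group (FRG) calculation in $d=4-\epsilon$ gave $\theta_R=-\epsilon/9$, and they expected $\theta_C={\cal O}(\epsilon)$. Kolton, Schehr and Le Doussal \cite{ksl} computed $\theta_R$ to two loops and noticed that it equals $1-2/z$ to that order. They concluded from simulations that this equality fails at higher orders, and that both exponents are independent of $z$ and of the roughness exponent $\zeta$. To our knowledge $\theta_C$ has only been obtained numerically. We find instead
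\begin{equation}\label{main}
\theta_R=1-\frac{2}{z}\ ,\qquad \theta_C=1-\frac{d+2\zeta}{z}\ .
\end{equation}

The second case is the glass phase of the Cardy-Ostlund (CO) model \cite{co}. Its autocorrelation exponent was found to be $\lambda=d=2$ at one loop, near the glass temperature $T_g$ \cite{sl04} and at low temperature \cite{sl05}, in agreement with numerics \cite{sr}. We show that this value is exact, and that the first relation in (\ref{main}) holds there too.

The closest precedent is the theory of growing interfaces. There Krech \cite{krech} expressed the initial slip exponent in terms of $z$, and Kallabis and Krug \cite{kk} discussed the corresponding relation for the autocorrelation. In those models the noise does not depend on the height, so that a shift of the interface is a symmetry of each trajectory at each time. With quenched disorder the shift is a symmetry only in law, and only at $t=0$, when the interface is still independent of the medium. We transport this information to later times using the no-passing property \cite{middleton}.

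We work on a periodic lattice of $N=L^d$ sites, with unit friction:
\begin{equation}\label{eom}
\partial_t u_{xt}=-(Ku_t)_x+F_x(u_{xt})+f+\xi_{xt}+h_{xt}\ .
\end{equation}
The elastic operator $(Ku)_x=\sum_y J_{x-y}(u_x-u_y)$, with symmetric $J\ge0$, has eigenvalues $K_q\propto|q|^\alpha$ at small $q$. One has $\alpha=2$ for $K=-\nabla^2$ and $\alpha=1$ for a contact line. The Gaussian noise obeys $\langle\xi_{xt}\xi_{x't'}\rangle=2T\delta_{xx'}\delta(t-t')$, $h$ is a probe field, and $u_{x0}=0$ unless stated otherwise. The $F_x$ are independent copies of a continuously differentiable random function, whose law is invariant under translations of $u$. We assume
\begin{equation}\label{lip}
|F_x'(u)|\le M
\end{equation}
for some $M$, which may be arbitrarily large. This allows for random bond, random field and periodic disorder. Brackets and overbars denote thermal and disorder averages.

The response ${\cal R}^q_{tt'}$ is the Fourier transform of $\overline{\delta\langle u_{xt}\rangle/\delta h_{0t'}}$. The correlation ${\cal C}^q_{tt'}$ is that of the covariance of $u_{xt}$ and $u_{0t'}$ over all sources of randomness, and $\tilde{\cal C}^q_{tt'}$ is that of their thermal covariance, averaged over disorder. With $U_t=\sum_xu_{xt}$ one has ${\cal C}^{q=0}_{tt'}=\Cov(U_t,U_{t'})/N$.

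The aging exponents are defined by \cite{sl05,ksl}
\begin{align}
{\cal R}^q_{tt'}&=q^{z-\alpha}\,(t/t')^{\theta_R}\,F_R(w,t/t')\ ,\nonumber\\
{\cal C}^q_{tt'}&=q^{-d-2\zeta}\,(t/t')^{\theta_C-1}F_C(w,t/t')\ ,\label{forms}\\
\tilde{\cal C}^q_{tt'}&=Tq^{-2}\,(t/t')^{(d-2-\lambda)/z}F_{\tilde C}(w,t/t')\ ,\nonumber
\end{align}
with $w=q^z(t-t')$. The second line refers to depinning and the third to the CO model. The scaling functions have nonzero limits at large $t/t'$, and the limit $q\to0$ exists. Fix $t'$ well above the microscopic time, and let $L\to\infty$ and then $t\to\infty$. Eq.~(\ref{forms}) gives
\begin{align}
{\cal R}^{q=0}_{tt'}&\propto t^{\,\theta_R-1+\alpha/z}\ ,\nonumber\\
{\cal C}^{q=0}_{tt'}&\propto t^{\,\theta_C-1+(d+2\zeta)/z}\ ,\label{powers}\\
\tilde{\cal C}^{q=0}_{tt'}&\propto t^{\,(d-\lambda)/z}\ .\nonumber
\end{align}
We do not prove (\ref{forms}). We take it to hold for all $t\gg t'$, with no further crossover, so that (\ref{powers}) defines the exponents. The sum rule and the bounds below do not use this hypothesis. It enters only when exponents are read off from them.

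Both cases rest on the same identity. In a given sample and for a given noise, let $G_{xy}(t,s)=\partial u_{xt}/\partial u_{ys}=\delta u_{xt}/\delta h_{ys}$. It solves
\begin{equation}
\partial_tG=\big[-K+{\rm diag}\,F_x'(u_{xt})\big]G\ ,\quad G(s,s)=1\ .
\end{equation}
The off-diagonal entries of $-K$ are nonnegative. Hence, entry by entry and with $\tau=t-s$,
\begin{equation}\label{sandwich}
e^{-M\tau}e^{-K\tau}\le G(t,s)\le e^{M\tau}e^{-K\tau}\ .
\end{equation}
The matrix $e^{-K\tau}$ is doubly stochastic. Thus $G\ge0$, and all its row and column sums lie between $e^{-M\tau}$ and $e^{M\tau}$. This also justifies differentiating under the averages.

We now use statistical tilt symmetry \cite{sts}, keeping track of the initial condition. For a fixed profile $\phi_x$, let $u^\phi$ be the solution started from $\phi$ in the static field $h=K\phi$. Then $u^\phi-\phi$ starts flat and solves (\ref{eom}) with $h=0$ and forces $F_x(\cdot+\phi_x)$. These have the same joint law as the $F_x$. Therefore
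\begin{equation}
\overline{\langle u^\phi_{xt}\rangle}=\phi_x+\overline{\langle u_{xt}\rangle}\ .
\end{equation}
To first order in $\phi$, the change on the left is the response to the initial displacement plus the response to the field. This gives the sum rule
\begin{equation}\label{sumrule}
{\cal R}^q_{t0}+K_q\int_0^t ds\,{\cal R}^q_{ts}=1\ .
\end{equation}
It holds for all $q$, $t$, $T$ and $L$, and for any uniform force $f$, even a time dependent one. In a steady state only the second term survives, and one recovers the usual static susceptibility $1/K_q$. At $q=0$ only the first one survives: ${\cal R}^{q=0}_{t0}=1$.

To pass to $t'>0$, introduce
\begin{equation}
\chi_y(t,s)=\sum_xG_{xy}(t,s)\ge0\ ,
\end{equation}
whose average is ${\cal R}^{q=0}_{ts}$. The chain rule $G(t,0)=G(t,t')G(t',0)$ implies
\begin{equation}
\sum_y\chi_y(t,0)=\sum_y\chi_y(t,t')\sum_{y'}G_{yy'}(t',0)\ .
\end{equation}
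The last sum lies between $e^{-Mt'}$ and $e^{Mt'}$ in every realization, and the left side has average $N$. Hence
\begin{equation}\label{Rbound}
e^{-Mt'}\le{\cal R}^{q=0}_{tt'}\le e^{Mt'}\qquad\text{for all }t\ge t'\ .
\end{equation}
The constants are crude, but they depend neither on $t$ nor on $L$.

We first apply this to depinning, where $T=0$ and $f=f_c$. The only power of $t$ in (\ref{powers}) compatible with (\ref{Rbound}) is zero, so that
\begin{equation}\label{thetaR}
\theta_R=1-\alpha/z\ .
\end{equation}
No expansion in $\epsilon$ is involved. With $\alpha=2$ and $z=2-2\epsilon/9-0.04321\epsilon^2$ \cite{lwc}, one recovers $\theta_R=-\epsilon/9-0.03395\epsilon^2$, the two loop value of Ref.~\cite{ksl}.

The sum rule also constrains the scaling function, which provides a check at $q\neq0$. The one loop result of Ref.~\cite{sl05} is
\begin{equation}
F_R(w)=e^{-w}+\theta_R\big[(w-1)e^{-w}\Ei(w)+e^{-w}-1\big]\ .
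\end{equation}
The square bracket has the primitive $1-e^{-w}-we^{-w}\Ei(w)$. Moreover $\int_0^wdv\,e^{-v}\ln(1-v/w)=e^{-w}[\ln w+\gamma_E-\Ei(w)]$, with $\gamma_E$ the Euler constant. Setting $w=q^zt$, one finds to first order in $\theta_R$
\begin{equation}
1-q^2\int_0^tds\,{\cal R}^q_{ts}=(1+\gamma_E\theta_R)\,w^{\theta_R}F_R(w)\ .
\end{equation}
The right side is the $t\gg t'$ form of the response, normalized to one at $q=0$, in agreement with (\ref{sumrule}).

We next turn to the correlation at depinning, for $K=-\nabla^2$. Here one must show that the forces met at early times have a bounded influence on late times. For this purpose we impose forward motion, which Eq.~(\ref{eom}) obeys in its sliding state \cite{middleton}, from the outset:
\begin{equation}\label{forward}
\partial_tu_{xt}=\mu\big(\nabla^2u_{xt}+F_x(u_{xt})+f\big)\ .
\end{equation}
The function $\mu$ is nondecreasing, has slope at most one and takes values in $[0,1]$; an example is $\mu(v)=\min(\max(v,0),1)$. Eq.~(\ref{forward}) retains tilt symmetry and no-passing, and is expected to lie in the same universality class as (\ref{eom}).

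Besides (\ref{lip}), we make two assumptions on the disorder. It has a finite range $r$: for every $a$, the values of $F_x$ below $a$ and above $a+r$ are independent. It is also associated: any two nondecreasing functionals of the forces have a nonnegative covariance. Both hold if $-F_x$ is the indicator of a Poisson family of unit intervals, convolved with a smooth nonnegative kernel of compact support \cite{lp}. Finally, we give the flat state a microscopic roughness. The heights $u_{x0}=b_x$ are independent of each other and of the forces, with density $p(b)=e^{-|b|/\sigma}/2\sigma$. The width $\sigma>0$ is arbitrarily small, and overbars now include the average over $b$.

We shall prove that, for any $f$ and all $t\ge t'$,
\begin{equation}\label{Cbound}
\sigma^2e^{-\kappa t'}\le{\cal C}^{q=0}_{tt'}\le A_{t'}+A\ln(2+t)\ ,
\end{equation}
where $\kappa=M+2d$, and $A$, $A_{t'}$ are independent of $t$ and $L$.

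At a site where two solutions of (\ref{forward}) have the same $F_x$, their difference obeys
\begin{equation}\label{diff}
\partial_t\delta_x=m_x\Big[\sum_{y\sim x}\delta_y+(n_x-2d)\delta_x\Big]\ ,
\end{equation}
with $0\le m_x\le1$ and $|n_x|\le M$. Raising the forces adds a nonnegative source. Hence $U_t$ is nondecreasing in all the $b_x$ and $F_x$. For ordered solutions $\partial_t\delta_x\ge-\kappa\delta_x$, so $U_t-e^{-\kappa t}U_0$ is nondecreasing as well.

Eq.~(\ref{diff}) also limits the effect of a single site. Let two samples differ arbitrarily, but only in $b_0$ and $F_0$. Each site advances by at most $t$, so $|\delta_x|\le t$ for $x\ne0$. At lattice distance $|x|\ge2$ one has $\partial_t|\delta_x|\le\kappa\max_{|y-x|\le1}|\delta_y|$. By induction on the distance, $|\delta_x|\le(\kappa t)^{|x|}/|x|!$ for $x\neq0$, which is less than $e^{-|x|}$ once $|x|>e^2\kappa t$. The total displacement $W_t=U_t-U_0$ thus changes by at most
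\begin{equation}\label{cone}
D_t=C(1+t)^{d+1}\ ,
\end{equation}
where $C$ depends only on $d$ and $M$.

Let $\Phi(y)$ be the average of $U_t$ conditioned on $b_0=y$. It is nondecreasing and Lipschitz. Shifting all the $b_x$ by $c$ shifts $\overline{U_t}$ by $Nc$. Differentiating in $c$ gives the analogue of ${\cal R}^{q=0}_{t0}=1$:
\begin{equation}\label{ward}
\int dy\,p(y)\,\Phi'(y)=1\ .
\end{equation}
Since $\int_y^\infty b\,p(b)\,db=\sigma(\sigma+|y|)p(y)$, an integration by parts yields
\begin{equation}\label{stein}
\frac{\Cov(U_t,U_0)}{N}=\int dy\,\sigma(\sigma+|y|)\,p(y)\,\Phi'(y)\ .
\end{equation}
By (\ref{ward}) this is at least $\sigma^2$. Adjoining the independent variables $b_x$ preserves association \cite{epw}, so $\Cov(U_t,U_{t'}-e^{-\kappa t'}U_0)\ge0$. The lower bound in (\ref{Cbound}) follows.

For the upper bound we write $U_{t'}=U_0+W_{t'}$, and begin with (\ref{stein}). The region $|y|\le B$ contributes at most $\sigma(\sigma+B)$. For $y>B$, Eq.~(\ref{cone}) gives $\Phi(y)-\Phi(B)\le y-B+D_t$. Integrating by parts, this region contributes at most
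\begin{multline}
\int_B^\infty dy\,y\,p(y)\,(y-B+D_t)\\
=\tfrac12e^{-B/\sigma}\big[(B+\sigma)D_t+\sigma(B+2\sigma)\big]\ .
\end{multline}
The same holds for $y<-B$. The choice $B=\sigma\ln(2+D_t)$ shows that (\ref{stein}) is at most $A\ln(2+t)$.

It remains to bound $\Cov(U_t,W_{t'})$. Let $Y_x$ consist of $b_x$ and of the values of $F_x$ on $[b_x,b_x+t']$. The $Y_x$ are independent and determine $W_{t'}$. We may thus replace $U_t$ by its conditional average $V(Y)$. Reveal the $Y_x$ one at a time, and write the covariance as the sum of the $N$ averaged products of martingale increments. Those of $W_{t'}$ are bounded by $D_{t'}$. Therefore
\begin{equation}\label{mart}
|\Cov(U_t,W_{t'})|\le ND_{t'}\,\overline{|V(Y)-V(Y')|}\ ,
\end{equation}
where $Y'$ is $Y$ with $Y_0$ replaced by an independent copy.

Call $b$ and $b'$ the two initial heights of site $0$, and set $a=\max(b,b')+t'+r$. Starting this site from $a$ instead can only increase $U_t$. The site then never visits heights below $a$. Given $b$ and $b'$, the forces which it meets are thus independent of both copies of $Y_0$. Consequently $V(Y)$ and $V(Y')$ have a \emph{common} upper bound $V_a$, whose average at fixed $b,b'$ is $\Phi(a)$. It follows that $|V(Y)-V(Y')|\le2V_a-V(Y)-V(Y')$, and
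\begin{equation}
\overline{|V(Y)-V(Y')|}\le2\int dy\,\Phi'(y)\,{\rm Prob}(b<y<a)\ .
\end{equation}
For $y\le0$ the probability is at most ${\rm Prob}(b<y)=\sigma p(y)$. For $y>0$ it is at most $2\,{\rm Prob}(b>y-t'-r)\le2\sigma e^{(t'+r)/\sigma}p(y)$. Using (\ref{ward}) once more, we get $|\Cov(U_t,W_{t'})|\le NA_{t'}$ with $A_{t'}=4\sigma D_{t'}e^{(t'+r)/\sigma}$. This completes the proof of (\ref{Cbound}). Comparison with (\ref{powers}) gives
\begin{equation}\label{thetaC}
\theta_C=1-(d+2\zeta)/z\ .
\end{equation}

Near four dimensions, where $\zeta\simeq\epsilon/3$, this reads $\theta_C=-1-\epsilon/18+{\cal O}(\epsilon^2)$. It differs at zeroth order from the expectation $\theta_C={\cal O}(\epsilon)$. The latter is based on the lowest order term ${\cal C}^{q=0}_{tt'}\propto tt'$, in which the interface feels forever the forces it met at $u=0$. Eq.~(\ref{Cbound}) excludes such a growth.

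One may ask whether this conclusion is due to the initial roughness or to the modified mobility. We therefore prove an upper bound without either, for point obstacles. Each site carries a Poisson family of obstacles with height $y$ and strength $g>0$, of intensity $\rho\,dy\,e^{-g/g_0}dg/g_0$. We discretize (\ref{eom}) with time step $1/2d$, and let $t$ count the steps. With $S_x=\sum_{x'\sim x}u_{x'}$ and $f>0$, all sites are updated in parallel from $u=0$ by
\begin{equation}\label{auto}
u_x\to\min\big\{(S_x+f)/2d\ ,\ y_x^*\big\}\ .
\end{equation}
Here $y_x^*$ is the lowest obstacle height $y\ge u_x$ at which the strength resists the pulling force, that is, at which $S_x+f\le g+2dy$. This map is nondecreasing in $u$, and it decreases when an obstacle is added. Since the first step is forward, all steps are, and $0\le u_{xt}\le ft/2d$.

For a configuration $\omega$ and an extra obstacle $o=(y,g)$ on a given site, define the mean delay
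\begin{equation}
I(y)=\int_0^\infty\frac{dg}{g_0}\,e^{-g/g_0}\ \overline{U_t(\omega)-U_t(\omega+o)}\ \ge0\ .
\end{equation}
For $0\le y_0\le y$, compare $o$ with the obstacle $o_0=(y_0,g+2d(y-y_0))$ on the same site. Both resist under the same condition on $S_x$. As $S_x$ never decreases, a condition met at some step was met at all earlier ones, and the site has then not passed $o_0$. So $o$ has no effect in the presence of $o_0$:
\begin{equation}
U_t(\omega+o_0)=U_t(\omega+o_0+o)\le U_t(\omega+o)\ .
\end{equation}
Integrating over $g$ gives $I(y)\le e^{2dy/g_0}I(y_0)$.

Now delete all the obstacles with $0\le y<c$. The resulting interface stays below the one started at height $c$, whose mean $U_t$ exceeds the original one by exactly $Nc$. At fixed $N$ and $t$, $U_t$ is bounded, and the layer contains two or more obstacles with probability ${\cal O}(c^2)$. Thus $\rho\int_0^cI(y_0)\,dy_0\le c+{\cal O}(c^2)$. Letting $c\to0$ we obtain, for all $t$, $L$ and $y>0$,
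\begin{equation}\label{Ibound}
\rho I(y)\le e^{2dy/g_0}\ .
\end{equation}

To conclude we use the covariance identity for a Poisson process of intensity $\nu$ (Ref.~\cite{lp}, Theorem 1.5). For square integrable $X$ and $X'$,
\begin{equation}
\Cov(X,X')=\int\nu(do)\ \overline{[\delta_oX]_y\,[\delta_oX']_y}\ ,
\end{equation}
where $\delta_oX=X(\omega+o)-X(\omega)$, and $[\cdot]_y$ is the average at fixed obstacles below the height $y$ of $o$. For $X=U_t$ and $X'=U_{t'}$ both factors are nonpositive. The second vanishes unless $0\le y\le ft'/2d$. Its modulus is at most $(2t'+1)^dft'/2d$, because an obstacle affects only the sites within distance $t'$. With (\ref{Ibound}) we find
\begin{equation}\label{flat}
0\le{\cal C}^{q=0}_{tt'}\le(2t'+1)^d\,\frac{ft'g_0}{4d^2}\,\big(e^{ft'/g_0}-1\big)\ ,
\end{equation}
uniformly in $t$ and $L$. Hence $\theta_C\le1-(d+2\zeta)/z$ for an exactly flat start. We have not obtained the matching lower bound in this model.

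We can now compare with published simulations in $d=1$. The values $\zeta=1.250$ and $z=1.433$ \cite{fbk} give $\theta_C=-1.44$ and $\theta_R=-0.40$. Ref.~\cite{ksl} measured $\theta_C=-1.5\pm0.05$ and $\theta_R=-0.6\pm0.05$. That analysis used $z=1.5$, for which (\ref{main}) gives $-1.33$ and $-0.33$. The agreement is thus fair for $\theta_C$ and poor for $\theta_R$.

The measured $\theta_R$ means that the mean displacement caused by a uniform force $h$, applied during $[0,t']$, decays as $t^{-0.27}$. But (\ref{Rbound}) holds for any uniform $f(t)$. Integrating it over time and amplitude shows that this displacement stays above $h(1-e^{-Mt'})/M$ forever, for any $h>0$. For disorder obeying (\ref{lip}), such a decay can therefore only be a transient. A slow transient is plausible, since the pulse also advances the relaxation in time and the velocity decays only as $t^{\zeta/z-1}\simeq t^{-0.13}$. We have not shown that this accounts for the data.

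We finally consider the CO model. It is Eq.~(\ref{eom}) with $d=2$, $\alpha=2$, $f=0$, $T>0$ and $F_x(u)=(M/2\pi)\sin2\pi(u-\varphi_x)$, the phases $\varphi_x$ being uniform. Eq.~(\ref{Rbound}) applies unchanged, so that throughout the glass phase
\begin{equation}\label{thetaCO}
\theta_{\rm CO}=1-2/z_{\rm CO}\ .
\end{equation}
Near $T_g$, where $z_{\rm CO}-2\simeq2e^{\gamma_E}(1-T/T_g)$, this reproduces the value of Ref.~\cite{sl04}. At low temperature it corrects the one loop estimate $\theta_{\rm CO}\simeq1.09\,T_g/T$ of Ref.~\cite{sl05}, which is the linearization of (\ref{thetaCO}) around $z_{\rm CO}=2$. The exponent does not diverge. It tends to one as $z_{\rm CO}\to\infty$.

The thermal correlation follows from the same bound. The derivative of $U_t$ with respect to the noise $\xi_{ys}$ is $\chi_y(t,s)$. The Clark-Ocone formula \cite{nualart} then gives, in each sample,
\begin{multline}
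\langle U_tU_{t'}\rangle-\langle U_t\rangle\langle U_{t'}\rangle\\
=2T\int_0^{t'}ds\sum_y\big\langle\langle\chi_y(t,s)\rangle_s\,\langle\chi_y(t',s)\rangle_s\big\rangle\ ,
\end{multline}
where $\langle\cdot\rangle_s$ averages over the noise posterior to $s$. By (\ref{sandwich}), the second factor lies between $e^{-M(t'-s)}$ and $e^{M(t'-s)}$. The first is nonnegative, and by (\ref{Rbound}) its full average lies between $e^{-Ms}$ and $e^{Ms}$. Hence, for all $t\ge t'$ and all $L$,
\begin{equation}\label{Ctbound}
2Tt'e^{-Mt'}\le\tilde{\cal C}^{q=0}_{tt'}\le2Tt'e^{Mt'}\ .
\end{equation}
Comparing with (\ref{powers}), we obtain $\lambda=d$ at every temperature. This explains why the simulations of Ref.~\cite{sr} found $\lambda\simeq2$ even where $z_{\rm CO}$ departs strongly from its perturbative value.

To summarize, we have proved the sum rule (\ref{sumrule}) and the bounds (\ref{Rbound}), (\ref{Cbound}), (\ref{flat}) and (\ref{Ctbound}). Within the usual scaling description they leave no independent aging exponent among $\theta_R$, $\theta_C$ and $\lambda$: the corresponding local two-time functions all decay as $t^{-d/z}$. The results for $\theta_R$ and $\lambda$ concern Eq.~(\ref{eom}) itself. Carrying (\ref{thetaC}) over from Eq.~(\ref{forward}) to Eq.~(\ref{eom}) relies on universality. Our method does not determine the constant in $z_{\rm CO}\propto1/T$, nor whether the one loop relation $X_\infty=1/z_{\rm CO}$ for the fluctuation dissipation ratio \cite{sl05} is exact. Longer simulations of the center of mass response, which must level off, would provide a direct test of (\ref{thetaR}).

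\end{document}
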